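\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\sv}{\mathsf v}
\newcommand{\sL}{\mathsf L}
\newcommand{\ran}{\operatorname{ran}}

\title{Infinitely many solutions for the periodic prescribed\\
scalar curvature problem without flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
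We consider the equation
\[
 -\Delta u=K(x)u^{2^*-1},\quad u>0\quad\text{in }\R^N,
\]
where $N\geq3$, $2^*=\frac{2N}{N-2}$, and $K$ is periodic with positive mean.
We prove that for an open and dense set of such $K$ there are infinitely many
solutions in $D^{1,2}(\R^N)$, with unbounded energy. Nothing is assumed about the
critical points of $K$. In particular, we do not need the flatness of order
greater than $N-2$ on which the constructions of Li and of Li, Wei and Xu rely.
We also prove that a smooth periodic function with positive mean is the scalar
curvature of a complete metric conformal to the Euclidean one if and only if it
is not constant. The solutions of finite energy are obtained by joining two of
these complete metrics along their ends.
\end{abstract}

\section{Introduction}

The subject of this paper is the problem
\begin{equation}\label{eq:main}
 \begin{cases}
 -\Delta u=K(x)u^{2^*-1}\quad\text{in }\R^N,\\
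 u>0,\quad u\in D^{1,2}(\R^N),
 \end{cases}
\end{equation}
where $N\geq3$, $2^*=\frac{2N}{N-2}$ and
$D^{1,2}(\R^N)=\{u\in L^{2^*}:\nabla u\in L^2\}$. The differential equation says
that the metric $u^{4/(N-2)}|dx|^2$ has scalar curvature $\frac{4(N-1)}{N-2}K$.
Its study on $\R^N$ goes back to Ni \cite{Ni} and Ding and Ni \cite{DN}.

The usual way to obtain infinitely many solutions of \eqref{eq:main} is to place
concentrated bubbles near critical points of $K$. The outcome depends on how the
order of flatness of $K$ at these points compares with $N-2$.

Wei and Yan \cite{WY} found infinitely many solutions when $N\geq5$ and $K$ is
radial, with a sphere of local maxima of flatness order $m\in[2,N-2)$; see
\cite{PWW} for weaker symmetry. They conjectured that there are infinitely many
solutions whenever the maximum set of $K$ is a manifold without boundary of
dimension between $1$ and $N-1$. Ji and Pu \cite{JP} recently disproved this at
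$m=N-2$. They start from a suitable radial function and show that a small
perturbation, supported in a prescribed open set, makes the solution set finite.

Periodic functions have been treated on the other side of $N-2$. Li
\cite{Li93a,Li93b,Li95} constructed infinitely many multi-bump solutions, modulo
periods, concentrating near isolated sets of maximum points. His theorem in
general dimension \cite[Theorem~0.8]{Li95} assumes flatness of order greater than
$N-2$. Li, Wei and Xu \cite{LWX} placed bubbles on finite and infinite lattices,
assuming that near a critical point
\begin{equation}\label{eq:flat}
 K(x)=K(0)+\sum_{j=1}^Na_j|x_j|^m+o(|x|^m),\qquad N-2<m<N,
\end{equation}
with $a_j\neq0$, $\sum a_j<0$ and corresponding bounds on derivatives.

The restriction comes from a simple balance. A bubble of width $\lambda\ll1$ at
a maximum of order $m<N$ costs an energy of order $\lambda^m$, and two bubbles at
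distance $d$ gain $(\lambda/d)^{N-2}$. For large $d$ these can be comparable only
if $m>N-2$. When $N\geq4$ this excludes every Morse function. One is thus led to
ask whether a typical periodic $K$ has infinitely many solutions, as in Li's
theorem, or finitely many, as in \cite{JP}. \textbf{We show that it has
infinitely many, in every dimension.}

Fix a lattice $\Lambda\subset\R^N$ of rank $N$. We identify $\Lambda$-periodic
functions with functions on $\T=\R^N/\Lambda$, and write $[K]$ for the mean of
$K$ over $\T$. The main theorem is the following.

\begin{theorem}\label{thm:main}
Let $N\geq3$ and $s\in\{0,1,\dots,\infty\}$. The set $\{K\in C^s(\T):[K]>0\}$
has an open and dense subset on which \eqref{eq:main} admits a sequence of
solutions $u_k$ with $\|\nabla u_k\|_{L^2}\to\infty$. In particular, there are
infinitely many solutions modulo translations.
\end{theorem}

\begin{remark}
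The function $K$ may change sign. Some functions must be excluded, since for
constant $K$ all solutions have the same energy \cite{CGS}. We do not know whether
the constants are the only exceptions. We also use periodicity in all variables,
whereas \cite{Li95,LWX} need it only in some of them.
\end{remark}

The proof passes through a result on complete metrics, which needs no
genericity.

\begin{theorem}\label{thm:complete}
Let $N\geq3$, and let $K\in C(\T)$ be nonconstant with $[K]>0$. Then
$-\Delta u=Ku^{2^*-1}$ has uncountably many entire solutions, distinct modulo
translations, each satisfying
\begin{equation}\label{eq:slow}
 c(1+|x|)^{-\frac{N-2}2}\leq u(x)\leq C(1+|x|)^{-\frac{N-2}2}
\end{equation}
for some $c,C>0$. A smooth periodic function with positive mean is therefore the
scalar curvature of a complete metric conformal to $|dx|^2$ on $\R^N$ if and only
if it is not constant.
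\end{theorem}

Theorem~\ref{thm:main} follows from a more precise statement, in which the
perturbation of $K$ is localized as in \cite{JP}.

\begin{theorem}\label{thm:local}
Let $N\geq3$, let $K_0\in C(\T)$ with $[K_0]>0$, and let $\Omega\subset\T$ be open
and nonempty. For every integer $s\geq0$ and every $\epsilon>0$ there is
$h\in C_c^\infty(\Omega)$ with $\|h\|_{C^s}<\epsilon$ and the following property.
For every $K\in C(\T)$ sufficiently close to $K_0+h$ in the uniform norm,
\eqref{eq:main} has solutions $u_k$ which are non-degenerate in $D^{1,2}(\R^N)$
and satisfy $\|\nabla u_k\|_{L^2}\to\infty$.
\end{theorem}

\begin{remark}
If $\overline\Omega$ avoids the maximum set of $K_0$ and $\epsilon$ is small, then
$K_0+h$ has the same maximum set as $K_0$ and agrees with $K_0$ near it. So, among
periodic functions with positive mean, the conclusion of the Wei--Yan conjecture
holds after a small perturbation away from the maximum manifold, whatever the
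order of flatness.
\end{remark}

\begin{remark}\label{rem:asymptotic}
Solutions of unbounded energy persist if the function $K$ of
Theorem~\ref{thm:local} is changed by any continuous function that tends to zero
at infinity; see the end of Section~5. Hence the example of \cite{JP} acquires
infinitely many solutions when a suitable small periodic term is added outside a
large ball.
\end{remark}

Our solutions do not concentrate at critical points of $K$. All their bubbles are
much wider than a period cell. The proof has three steps.

First, the oscillation of $K$ lowers the energy of a bubble of width
$\lambda\gg1$ by a multiple of $\lambda^{-2}$. We balance this by the attraction
of an infinite tower of still wider bubbles. The result is an entire solution
with a Fowler (or Delaunay) end, which gives Theorem~\ref{thm:complete}.

Second, we show that such solutions are non-degenerate for generic $K$. The
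standard transversality argument does not suffice here. With the lattice fixed,
a failure of transversality only says that the sum of $u^{2^*-1}\varphi$ over
lattice translates is locally constant in $\Omega$, for some Jacobi field
$\varphi$. Rapidly oscillating perturbations yield similar relations for an
infinite sequence of powers of $u$, and these force $\varphi=0$.

Third, we join a non-degenerate solution to a distant lattice translate of
itself. The link is a Fowler solution with two singular points, which is regular
at infinity, so the result has finite energy.

Several tools are borrowed. Ends made of chains of spheres are due to Schoen
\cite{Schoen}, and reductions that are uniform in the number of bubbles appear in
\cite{WY,LWX}. Chen and Ma \cite{CM} balance Fowler ends against a negative
quadratic energy term produced by a background metric, which is analogous to our
first step. The corrector is the usual one of homogenization \cite{BLP}. The
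analysis of Fowler ends follows \cite{KMPS,MPU}, and end-to-end gluing for
constant scalar curvature is due to Ratzkin \cite{Ratzkin}. The use of rapid
oscillations when transversality fails is an idea of Henry \cite{Henry}.

Section~2 contains preliminary estimates and the asymptotics at a Fowler end.
Sections~3, 4 and~5 carry out the three steps.

\section{Preliminaries}

We put
\[
 \gamma=\frac{N-2}2,\qquad p=2^*-1,\qquad \sigma=|\Sph^{N-1}|,\qquad
 \jx=\sqrt{1+|x|^2},
\]
so that $\gamma p=\gamma+2$ and $\gamma(p+1)=N$. After multiplying $u$ by a
constant, we assume from now on that $K\in C(\T)$ and $[K]=1$. Solutions are
understood to lie in $W^{2,q}_{\rm loc}$ for all $q<\infty$; they are classical if
$K$ is H\"older continuous. We write $f=O_1(|x|^{-\nu})$ if
$|f|+|x||\nabla f|\leq C|x|^{-\nu}$ for large $|x|$.

The corrector $\chi\in C^1(\T)$ and the constant $\kappa$ are defined by
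\[
 -\Delta\chi=K-1,\qquad[\chi]=0,\qquad\kappa=[|\nabla\chi|^2]=[\chi K].
\]
Thus $\|\chi\|_{C^1}\leq C\|K-1\|_\infty$, and $\kappa>0$ unless $K$ is constant.
We shall often use the identity
\begin{equation}\label{eq:corrector}
 (K-1)f=-\Delta(\chi f)+2\nabla\chi\cdot\nabla f+\chi\Delta f
\end{equation}
and the interior estimate
\begin{equation}\label{eq:gradient}
 |\nabla f(x)|\leq C\Bigl(\delta^{-1}\sup_{B_\delta(x)}|f|
   +\delta\sup_{B_\delta(x)}|\Delta f|\Bigr).
\end{equation}
Let $G=(-\Delta)^{-1}$ be the Newtonian potential.

\begin{lemma}\label{lem:newton}
Let $\lambda>0$, $\xi\in\R^N$, $r=\lambda+|x-\xi|$ and $t=\log r$. If
$|f|\leq r^{-\gamma-2}g(t)$, then
\[
 |Gf|\leq\frac{r^{-\gamma}}{N-2}\int_{\log\lambda}^\infty
 e^{-\gamma|t-t'|}g(t')\,dt'.
\]
In particular, $|Gf|\leq C_\nu r^{-\gamma}g(t)$ if $\log g$ is $\nu$-Lipschitz with
$\nu<\gamma$.
\end{lemma}

\begin{proof}
Put $r'=\lambda+\rho$. By Newton's formula for radial densities,
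\[
 (N-2)|Gf(x)|\leq\int_0^\infty\min\Bigl\{1,\frac\rho{|x-\xi|}\Bigr\}^{2\gamma}
 (r')^{-\gamma-2}g(\log r')\,\rho\,d\rho .
\]
Now use $\rho\leq r'$ and $\min\{1,\rho/|x-\xi|\}\leq\min\{1,r'/r\}$.
\end{proof}

Given a center $\xi$, we associate with $u$ the function
$v(t,\omega)=e^{\gamma t}u(\xi+e^t\omega)$ on $\R\times\Sph^{N-1}$. Then
$-e^{(\gamma+2)t}\Delta u=\sL v$, where $\sL=-\partial_t^2-\Delta_\omega+\gamma^2$.
We denote the mean of $v$ in $\omega$ by $\bar v(t)$. Put
$\mathcal Du=(x-\xi)\cdot\nabla u+\gamma u$ and
\[
 P(\rho)=\int_{\Sph^{N-1}}\Bigl(\frac{\gamma^2v^2+|\nabla_\omega v|^2-v_t^2}2
 -\frac{v_+^{p+1}}{p+1}\Bigr)(\log\rho,\omega)\,d\omega .
\]
The Pohozaev identity takes the following form.

\begin{lemma}\label{lem:pohozaev}
Suppose $|u|+|x-\xi|^2|\Delta u|\leq C_0|x-\xi|^{-\gamma}$ in $\R^N$. Then for
$0<\rho<\rho'$,
\[
 \int_{\rho<|x-\xi|<\rho'}(-\Delta u-Ku_+^p)\,\mathcal Du
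 =P(\rho')-P(\rho)+O(1/\rho),
\]
with a constant depending only on $N$, $K$ and $C_0$.
\end{lemma}

\begin{proof}
The derivative of $P(e^t)$ is $\int(\sL v-v_+^p)v_t\,d\omega$. It therefore suffices
to estimate the integral of $(K-1)g=-g\Delta\chi$, where $g=u_+^p\mathcal Du$. By
\eqref{eq:gradient} and interior $W^{2,2}$ estimates, $|g|\leq C|x-\xi|^{-N}$ and
$\int_{R<|x-\xi|<2R}|\nabla g|\leq C/R$. One integration by parts gives the result.
\end{proof}

We recall the Fowler solutions. The equation $v''=\gamma^2v-v^p$ has the first
integral $H=\frac12(\gamma^2v^2-v'^2)-\frac1{p+1}v^{p+1}$. Let $\tau_*$ be the maximum
of $H$ for $v>0$. For $0<\tau<\tau_*$, the level $H=\tau$ is the orbit of a positive,
nonconstant, periodic solution $v_\tau$. We normalize $v_\tau$ to have a maximum at
$0$; it is even about each of its maximum points. The period $T(\tau)$ is smooth
and tends to infinity as $\tau\to0$. We call $\tau$ \emph{admissible} if
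$T'(\tau)\neq0$. There are arbitrarily small admissible values.

The linearized ODE has the solutions $v_\tau'$ and $\partial_\tau v_\tau$, and
$\partial_\tau v_\tau(t+T)=\partial_\tau v_\tau(t)-T'v_\tau'(t)$. Let $\tau$ be
admissible and let $\sv$ be a translate of $v_\tau$. By Floquet's theorem there is
an invertible periodic matrix $\mathsf P(t)$ with first column $(\sv',\sv'')$ such
that the substitution $(w,w')=\mathsf P(t)(A,B)$ turns
$-w''+\gamma^2w-p\sv^{p-1}w=f$ into
\begin{equation}\label{eq:floquet}
 A'=\mu B+f_1,\qquad B'=f_2,\qquad \mu=-T'/T\neq0 .
\end{equation}
Here $f_1$ and $f_2$ are products of $f$ with fixed periodic functions. The next
lemma treats the nonradial part.

\begin{lemma}\label{lem:modes}
Let $\sv$ be a translate of $v_\tau$.
\begin{enumerate}
\item[(i)] Let $q=q(t)$ be bounded, with $q\leq p\sv^{p-1}$. If $\sL w=qw$ on
$\R\times\Sph^{N-1}$, $\bar w=0$ and $|w|\leq Ce^{|t|/2}$, then $w=0$.
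\item[(ii)] Let $w$ be bounded on $[t_0,\infty)\times\Sph^{N-1}$ with $\bar w=0$, and
put $m(t)=\max|w(t,\cdot)|$. Suppose
\[
 |\sL w-q(t)w|\leq o(1)m(t)+Ce^{-t/2}\quad\text{as }t\to\infty .
\]
Suppose also that whenever $t_i\to\infty$, a subsequence of $q(\cdot+t_i)$ converges
locally uniformly to a translate of $p\sv^{p-1}$. Then $m(t)=O(e^{-t/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $H>0$, we have $|\sv'|<\gamma\sv$. Differentiating the solution
$|x|^{-\gamma}\sv(\log|x|)$ in $x$, and using the reflection in $t$, we see that
\[
 \Gamma=e^t(\gamma\sv+\sv')+e^{-t}(\gamma\sv-\sv')\geq ce^{|t|}
\]
solves $-\Gamma''+(\gamma^2+N-1-p\sv^{p-1})\Gamma=0$. Let $w_\nu$ be the coefficient in
$w$ of a spherical harmonic with eigenvalue $\nu\geq N-1$. Then $g=w_\nu/\Gamma$ tends
to zero at $\pm\infty$ and solves $-g''-2(\Gamma'/\Gamma)g'+c(t)g=0$ with $c\geq0$.
Hence $g=0$.

(ii) Suppose $m(t_i)e^{t_i/2}\to\infty$, and let $t_i'$ maximize
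$m(t)e^{-|t-t_i|/2}$. Then $m(t_i')e^{t_i'/2}\to\infty$, so $t_i'\to\infty$. Moreover
$m(t)\leq m(t_i')e^{|t-t_i'|/2}$ for all $t\geq t_0$. A subsequence of
$w(\cdot+t_i',\cdot)/m(t_i')$ therefore converges to a nonzero function excluded
by (i).
\end{proof}

\begin{definition}\label{def:type}
A positive entire solution of $-\Delta u=Ku^p$ has \emph{type $\tau$} if, for some
$b\in\R$,
\begin{equation}\label{eq:type}
 |x|^\gamma u(x)=v_\tau(\log|x|+b)+O_1(|x|^{-1/2}).
\end{equation}
A \emph{Jacobi field} of $u$ is an entire solution of
$-\Delta\varphi=pKu^{p-1}\varphi$ with $|\varphi|\leq Cu$. A solution of type $\tau$
is \emph{non-degenerate} if its only Jacobi field is zero.
\end{definition}

Condition \eqref{eq:type} does not depend on the choice of origin.

\begin{lemma}\label{lem:asymptotics}
\leavevmode
\begin{enumerate}
\item[(i)] If an entire solution satisfies \eqref{eq:slow}, and
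$P(\rho)\to\sigma\tau$ as $\rho\to\infty$ for some center $\xi$ and some
$\tau\in(0,\tau_*)$, then it has type $\tau$.
\item[(ii)] If $u$ satisfies \eqref{eq:type} with $\tau$ admissible, then every
Jacobi field satisfies
$|x|^\gamma\varphi=\beta v_\tau'(\log|x|+b)+O_1(|x|^{-1/2})$ for some $\beta\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $v$ be the function on the cylinder associated with $u-\chi u^p$. By
\eqref{eq:gradient}, it differs from the one associated with $u$ by $O(e^{-t})$ in
$C^1$. By \eqref{eq:corrector},
\[
 \sL v=v^p+O(e^{-t})\quad\text{as }t\to\infty .
\]
If $t_i\to\infty$, a subsequence of $v(\cdot+t_i,\cdot)$ converges in $C^1_{\rm loc}$
to a solution of $\sL v=v^p$ on the whole cylinder, bounded between positive
constants. Such a solution is independent of $\omega$ by \cite[Theorem~8.1]{CGS}.
It has $H=\tau$, so it is a translate of $v_\tau$.

Lemma~\ref{lem:modes}(ii) now applies to $v-\bar v$, with $q=p\bar v^{p-1}$, and gives
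$v-\bar v=O(e^{-t/2})$. Consequently $\bar v''=\gamma^2\bar v-\bar v^p+O(e^{-t})$.
Near the periodic orbit we use as coordinates $H$ and an angle
$\vartheta\in\R/\mathbb Z$ that has speed $1/T(H)$ under the unperturbed flow. Along
$(\bar v,\bar v')$ we have $H'=O(e^{-t})$ and $H\to\tau$. Thus $H=\tau+O(e^{-t})$ and
$\vartheta'=1/T(\tau)+O(e^{-t})$. It follows that $v=v_\tau(t+b)+O(e^{-t/2})$ for
some $b$. The gradient bound follows from the equation.

(ii) Let $w$ be associated with $\varphi-p\chi u^{p-1}\varphi$, and let
$\sv=v_\tau(\cdot+b)$. By \eqref{eq:corrector}, \eqref{eq:gradient} and
\eqref{eq:type}, $w$ is bounded in $C^1$ and $\sL w-p\sv^{p-1}w=O(e^{-t/2})$.
Lemma~\ref{lem:modes}(ii) gives $w-\bar w=O(e^{-t/2})$. For $\bar w$ we use
\eqref{eq:floquet}. The function $B$ has a limit, which is zero because $A$ is
bounded and $\mu\neq0$. Hence $B=O(e^{-t/2})$ and $A=\beta+O(e^{-t/2})$. The gradient
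bound again follows from the equation.
\end{proof}

\section{Solutions with a Fowler end}

The aim of this section is the following existence result.

\begin{proposition}\label{prop:existence}
If $K$ is not constant, there is a solution of type $\tau$ for every sufficiently
small $\tau>0$.
\end{proposition}

We build towers of $n+1$ bubbles which solve the equation except near the widest
bubble, and then let $n\to\infty$.

Let $U=c_N(1+|x|^2)^{-\gamma}$ be the standard solution of $-\Delta U=U^p$, so that
$\int U^p=2\gamma\sigma c_N$. The kernel of $-\Delta-pU^{p-1}$ in $D^{1,2}$ is spanned
by $Z_0=-x\cdot\nabla U-\gamma U$ and $Z_l=-\partial_lU$, $1\leq l\leq N$; see
\cite{BE}. Choose $\psi_0,\dots,\psi_N\in C_c^\infty(\{2<|x|<3\})$ with
$\int\psi_lZ_m=\delta_{lm}$.

Let $n\geq N$. For $\ell=(\ell_0,\dots,\ell_n)\in\R^{n+1}$ and $y=(y_1,\dots,y_n)$ with
$y_j\in\overline B_1\subset\R^N$, define
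\[
 \Phi(\ell,y)=-\alpha_0e^{-2\ell_0}
 -\alpha_1\sum_{j=1}^n\frac{e^{-\gamma\ell_j}}{(1+|y_j|^2)^\gamma},\qquad
 \alpha_0=\frac\kappa2\int U^{2p},\quad\alpha_1=2\gamma\sigma c_N^2 .
\]
Since $\kappa>0$, we can fix $M$, independent of $n$, such that for $0\leq j\leq n$,
\begin{equation}\label{eq:M}
 \partial_{\ell_j}\Phi\geq2\sigma\ \text{ if }\ell_j=-M,\qquad
 \partial_{\ell_j}\Phi\leq\sigma/2\ \text{ if }\ell_j=M .
\end{equation}
For $\xi\in\R^N$ and $\ell\in\mathcal Q=[-M,M]^{n+1}$, put $y_0=0$ and
\[
 \lambda_0=\tau^{-1/2}e^{\ell_0},\qquad
 \lambda_j=\tau^{-1/\gamma}e^{\ell_j}\lambda_{j-1},\qquad
 \xi_j=\xi+\lambda_jy_j .
\]
With $z_j=(x-\xi_j)/\lambda_j$, define
\[
 U_j=\lambda_j^{-\gamma}U(z_j),\quad Z_{jl}=\lambda_j^{-\gamma}Z_l(z_j),\quad
 \psi_{jl}=\lambda_j^{-\gamma-2}\psi_l(z_j),\quad W=\sum_{j=0}^nU_j .
\]
Note that $|Z_{jl}|\leq CU_j$ and that $\psi_{jl}$ is supported in
$\{\lambda_j<|x-\xi|<4\lambda_j\}$. \emph{In this section all constants, and all
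error terms as $\tau\to0$, are uniform in $n$, $j$ and $(\xi,\ell,y)$.}

Put $r=\lambda_0+|x-\xi|$, $t=\log r$ and $t_j=\log\lambda_j$. Then
\begin{equation}\label{eq:Uj}
 r^\gamma U_j\asymp e^{-\gamma|t-t_j|},\qquad
 e^{-\gamma(t_j-t_{j-1})}\asymp\tau,\qquad dx\leq r^N\,dt\,d\omega .
\end{equation}
Let $\mathcal C_j$ be the set where $t_j$ is the nearest to $t$ among $t_0,\dots,t_n$,
and let $\vartheta=\frac12+\frac1N$. In $\mathcal C_j$, with $d=|t-t_j|$, we have
\begin{equation}\label{eq:others}
 r^\gamma(W-U_j)\leq C\min\{\tau e^{\gamma d},e^{-\gamma d}\}
 \leq C\tau^\vartheta e^{(1-2/N)d}.
\end{equation}
Moreover $r^\gamma W\geq c\sqrt\tau$ for $t\leq t_n$, and $W-U_n\leq C\tau U_n$ for
$t\geq t_n$. On continuous functions we use the norms
\[
 \|\phi\|_*=\sup\frac{|\phi|}{\mathsf w},\qquad
 \|f\|_{**}=\sup\frac{r^2|f|}{\mathsf w},\qquad
 \mathsf w=r^{-\gamma}\Bigl(1+\frac r{\lambda_n}\Bigr)^{-\gamma/2}.
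\]
Lemma~\ref{lem:newton} gives $\|Gf\|_*\leq C\|f\|_{**}$. For $c=(c_{jl})$ we write
$|c|=\max|c_{jl}|$.

\begin{lemma}\label{lem:reduction}
For small $\tau$, the problem
\begin{equation}\label{eq:projected}
 -\Delta u-Ku_+^p=\sum_{j,l}c_{jl}\psi_{jl},\qquad
 \int(u-U_j)\psi_{jl}=0\quad\text{for all }j,l
\end{equation}
has a unique solution $(u,c)$ with $\|u-W\|_*+|c|\leq C\tau^\vartheta$. It is a $C^1$
function of $(\xi,\ell,y)$, with $u$ taking values in $D^{1,2}$, and
\begin{equation}\label{eq:pointwise}
 |u|\leq CW,\qquad |u|+r|\nabla u|+r^2|\Delta u|\leq C\mathsf w .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} We claim that the linear problem
\begin{equation}\label{eq:linear}
 \phi=G\Bigl(pKW^{p-1}\phi+\sum c_{jl}\psi_{jl}\Bigr)+E,\qquad
 \int\phi\,\psi_{jl}=b_{jl}
\end{equation}
is uniquely solvable, with $\|\phi\|_*+|c|\leq C(\|E\|_*+|b|)$. Since
$W^{p-1}=O(|x|^{-4})$, the map $(\phi,c)\mapsto(E,b)$ is a compact perturbation of
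the identity. So only the estimate has to be proved.

Suppose that along a sequence $\tau\to0$ we have $\|\phi\|_*+|c|=1$ and
$\|E\|_*+|b|\to0$. Choose any index $j$ for each member of the sequence. As a function
of $z_j$, $K$ converges weakly-$*$ to $1$. Along a subsequence, $y_j\to y_*$,
$c_{jl}\to c_l$, and $\lambda_j^\gamma\phi$ converges locally uniformly away from
$-y_*$ to a solution of
\[
 -\Delta\tilde\phi-pU^{p-1}\tilde\phi=\sum_lc_l\psi_l,\qquad
 \int\tilde\phi\,\psi_l=0,\qquad|\tilde\phi(z)|\leq C|z+y_*|^{-\gamma}.
\]
Since $\gamma<N-2$, the singularity at $-y_*$ is removable. After a Kelvin transform,
so is the one at infinity. Thus $\tilde\phi\in D^{1,2}$. Testing with $Z_l$ gives
$c_l=0$, and the constraints then give $\tilde\phi=0$.

It follows that $|c|\to0$ and that, for fixed $A$, $\phi/\mathsf w\to0$ uniformly on
$\bigcup_j\{|t-t_j|\leq A\}$. Elsewhere $r^2W^{p-1}\leq Ce^{-2A}$. Hence
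\eqref{eq:linear} gives $\|\phi\|_*\leq o(1)+Ce^{-2A}$, a contradiction for large
$A$.

\emph{Step 2.} We estimate the error of $W$. In $\mathcal C_j$ we have
$0\leq W^p-\sum_iU_i^p\leq CU_j^{p-1}(W-U_j)$. By \eqref{eq:others}, and by
$W-U_n\leq C\tau U_n$ for $t\geq t_n$, we get
$\|W^p-\sum U_i^p\|_{**}\leq C\tau^\vartheta$. Next, \eqref{eq:corrector} gives
\[
 G\bigl((K-1)U_j^p\bigr)=\chi U_j^p
 +G\bigl(2\operatorname{div}(\chi\nabla U_j^p)-\chi\Delta U_j^p\bigr).
\]
Since $U^p+|\nabla U^p|+|\Delta U^p|\leq C\jx^{-N-2}$, rescaling shows that this is
bounded by $C\lambda_j^{-2}U_j\leq C\tau U_j$. Therefore
$\|G(KW^p)-W\|_*\leq C\tau^\vartheta$.

\emph{Step 3.} For $u=W+\phi$, problem \eqref{eq:projected} is \eqref{eq:linear} with
$b_{jl}=-\int(W-U_j)\psi_{jl}=O(\tau)$ and
\[
 E=G(KW^p)-W+G(K\mathcal N(\phi)),\qquad
 \mathcal N(\phi)=(W+\phi)_+^p-W^p-pW^{p-1}\phi .
\]
On the ball $\|\phi\|_*\leq\delta\leq1$, the map $\mathcal N$ has Lipschitz constant
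$C\delta^{\min\{1,p-1\}}$ into $\|\cdot\|_{**}$. The contraction principle gives
existence and uniqueness. The implicit function theorem gives $C^1$ dependence in
$\|\cdot\|_*$, hence in $L^{2^*}$, hence in $D^{1,2}$ by the equation.

The second bound in \eqref{eq:pointwise} follows from the equation and
\eqref{eq:gradient}. The first is clear for $t\leq t_n$, because $\vartheta>\frac12$.
For $t\geq t_n$, start from $r^\gamma|u|\leq Ce^{-\nu(t-t_n)_+}$ with $\nu=\gamma/2$.
Lemma~\ref{lem:newton} allows us to replace $\nu$ by any $\nu'\leq p\nu$ with
$\nu'<\gamma$, and by $\gamma$ once $p\nu>\gamma$. Finitely many steps give
$|u|\leq CW$.
\end{proof}

For this solution $u$, define
\[
 F(\xi,\ell,y)=\frac12\int|\nabla u|^2-\frac1{p+1}\int Ku_+^{p+1}.
\]
By uniqueness, $F$ is $\Lambda$-periodic in $\xi$. We also regard $F$ as a function of
the independent variables $(\lambda_j,\xi_j)_{0\leq j\leq n}$. In these variables put
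$D_{j0}=\lambda_j\partial_{\lambda_j}$ and $D_{jl}=\lambda_j\partial_{(\xi_j)_l}$, so
that $D_{jl}U_j=Z_{jl}$. For any derivative $\partial$ in the parameters,
\eqref{eq:projected} gives
\begin{equation}\label{eq:dF}
 \partial F=\sum_{j,l}c_{jl}\int\psi_{jl}\,\partial u
 =\sum_{j,l}c_{jl}\Bigl(\int\psi_{jl}\,\partial U_j
   -\int(u-U_j)\,\partial\psi_{jl}\Bigr).
\end{equation}
In particular,
\begin{equation}\label{eq:DF}
 D_{jm}F=\sum_l\bigl(\delta_{lm}+O(\tau^\vartheta)\bigr)c_{jl}.
\end{equation}

\begin{lemma}\label{lem:expansion}
We have
\begin{equation}\label{eq:expansion}
 \partial_{\ell_j}F=\tau\,\partial_{\ell_j}\Phi+o(\tau)\quad(0\leq j\leq n),\qquad
 \nabla_{y_j}F=\tau\,\nabla_{y_j}\Phi+o(\tau)\quad(1\leq j\leq n).
\end{equation}
Moreover, for $1\leq j\leq n$ and $\rho_j=\sqrt{\lambda_{j-1}\lambda_j}$,
\begin{equation}\label{eq:flux}
 \partial_{\ell_j}F=P(\rho_j)+O(1/\rho_j).
\end{equation}
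\end{lemma}

\begin{proof}
\emph{Step 1: moving one bubble.} Fix $j,l$ and put
\[
 Z=Z_{jl},\quad w=u-U_j,\quad Q=u_+^p-U_j^p-pU_j^{p-1}w,\quad
 g=(U_j^p+pU_j^{p-1}w)Z .
\]
Since $\int U_j^pZ=0$, we have $\int\nabla u\cdot\nabla Z=\int g$. Also
$\sum_{i\neq j}|\int\psi_{im}Z|\leq C\tau$. Testing \eqref{eq:projected} with $Z$
therefore gives
\begin{equation}\label{eq:cjl}
 c_{jl}=-\int KQZ-\int(K-1)g+o(\tau).
\end{equation}

In $\mathcal C_j$ we have $|w|\leq CU_j$, and hence $|QZ|\leq CU_j^{p-1}w^2$. By
\eqref{eq:Uj} and \eqref{eq:others},
\[
 \int_{\mathcal C_j}|QZ|\leq C\tau^{2\vartheta}\int_\R e^{-4|t-t_j|/N}\,dt=o(\tau).
\]
In $\mathcal C_i$ with $i\neq j$ we have $|QZ|\leq CU_i^pU_j$. On all of $\R^N$,
\[
 r^NU_i^pU_j\leq Ce^{-\gamma|t_i-t_j|}e^{-2|t-t_i|}.
\]
So the sets $\mathcal C_i$ with $|i-j|\geq2$ contribute $O(\tau^2)$ in total. For
$|i-j|=1$ we may restrict to $\{|t-t_i|\leq A\}$, with an error $O(\tau e^{-2A})$.
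On that set $Q=(1+o(1))U_i^p$. In the variable $z_i$, the function
$\tau^{-1}\lambda_i^NU_i^pZ$ is bounded there in $C^1$, while $K\to1$ weakly-$*$.
Letting $\tau\to0$ and then $A\to\infty$, we obtain
\begin{equation}\label{eq:neighbours}
 \int KQZ=\sum_{|i-j|=1}\int U_i^pZ+o(\tau).
\end{equation}

For the other term in \eqref{eq:cjl}, let $\tilde u$, $\tilde\chi$, $\tilde K$ denote
$\lambda_j^\gamma u$, $\chi$, $K$ as functions of $z=z_j$. Then
\[
 -\int(K-1)g=\int\chi\Delta g=\lambda_j^{-2}\int\tilde\chi\,\Delta\tilde g\,dz,
 \qquad \tilde g=U^{p-1}Z_l\,\bigl(p\tilde u-(p-1)U\bigr).
\]
By \eqref{eq:pointwise}, $|\Delta\tilde g|\leq C|z+y_j|^{-\gamma-2}(1+|z|)^{-N-2}$,
which is integrable. For $j\geq1$ the term is thus $O(\lambda_j^{-2})=o(\tau)$. For
$j=0$ we have $\tilde u\to U$ in $C^1_{\rm loc}$ and
$\Delta\tilde u=-\tilde KU^p+o(1)$ locally uniformly. Since $\tilde\chi\to0$ and
$\tilde\chi\tilde K\to\kappa$ weakly-$*$,
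\begin{equation}\label{eq:drift}
 -\int(K-1)g=-p\kappa\lambda_0^{-2}\int U^{2p-1}Z_l+o(\tau)
 =-\frac\kappa2D_{0l}\int U_0^{2p}+o(\tau).
\end{equation}

Put $e_j=\int U_{j-1}^pU_j=\int U_j^pU_{j-1}$ and
$F_0=-\frac\kappa2\int U_0^{2p}-\sum_{j=1}^ne_j$. By \eqref{eq:DF} and
\eqref{eq:cjl}--\eqref{eq:drift}, $D_{jl}(F-F_0)=o(\tau)$. Now
$\frac\kappa2\int U_0^{2p}=\tau\alpha_0e^{-2\ell_0}$, and
\[
 e_j=\tau e^{-\gamma\ell_j}\int U^p(z)\,
 U\bigl(\tau^{1/\gamma}e^{-\ell_j}(z+y_{j-1})-y_j\bigr)\,dz .
\]
Thus $e_j/\tau$ depends only on $(\ell_j,y_{j-1},y_j)$, and converges in $C^1$ to
$\alpha_1e^{-\gamma\ell_j}(1+|y_j|^2)^{-\gamma}$. Since $\nabla_{y_j}=(D_{jl})_{l\geq1}$
and $\partial_{\ell_j}-\partial_{\ell_{j+1}}=D_{j0}+\sum_{l\geq1}(y_j)_lD_{jl}$, we
obtain the second formula in \eqref{eq:expansion}, together with
\begin{equation}\label{eq:difference}
 (\partial_{\ell_j}-\partial_{\ell_{j+1}})(F-\tau\Phi)=o(\tau),\qquad0\leq j<n .
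\end{equation}

\emph{Step 2: opening one neck.} Summing \eqref{eq:difference} over the whole tower
would lose the uniformity in $n$, so we use the Pohozaev identity. Let $j\geq1$.
Varying $\ell_j$ fixes the bubbles with $i<j$ and dilates the others about $\xi$.
For $i\geq j$ we thus have $\partial_{\ell_j}U_i=-\mathcal DU_i$ and
$\partial_{\ell_j}\psi_{il}=-(\mathcal D+2)\psi_{il}$. The formal adjoint of
$\mathcal D$ is $-(\mathcal D+2)$. Hence \eqref{eq:dF} becomes the exact identity
\[
 \partial_{\ell_j}F=-\sum_{i\geq j}\sum_lc_{il}\int\psi_{il}\,\mathcal Du
 =-\int_{|x-\xi|>\rho_j}(-\Delta u-Ku_+^p)\,\mathcal Du .
\]
By \eqref{eq:pointwise}, $P(\rho)\to0$ as $\rho\to\infty$. So
Lemma~\ref{lem:pohozaev} gives \eqref{eq:flux}.

On the annulus $\rho_j/2<|x-\xi|<2\rho_j$ we have
\[
 u=c_N\lambda_{j-1}^\gamma|x-\xi|^{2-N}+U_j(\xi)+o(\sqrt\tau\,\rho_j^{-\gamma}),
 \qquad\rho_j^2|\Delta u|\leq C\tau^{p/2}\rho_j^{-\gamma}.
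\]
By \eqref{eq:gradient}, this expansion can be differentiated once on
$|x-\xi|=\rho_j$. For $v=a_-e^{-\gamma t}+a_+e^{\gamma t}$ one has
$\frac12(\gamma^2v^2-v_t^2)=2\gamma^2a_-a_+$. Therefore
\[
 P(\rho_j)=2\gamma^2\sigma c_N\lambda_{j-1}^\gamma U_j(\xi)+o(\tau)
 =\tau\,\partial_{\ell_j}\Phi+o(\tau).
\]
If $j\geq N$, then $\rho_j\geq\lambda_{N-1}\geq c\tau^{-2}$, and \eqref{eq:flux} gives
the first formula in \eqref{eq:expansion}. For $j<N$ it follows by using
\eqref{eq:difference} at most $N$ times.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:existence}]
Fix a small $\tau$. On $\T\times\mathcal Q\times(\overline B_1)^n$ consider
\[
 \mathcal F=F-\sigma\tau\log\lambda_n=F-\sigma\tau\sum_{j=0}^n\ell_j+\text{const}.
\]
By \eqref{eq:M} and \eqref{eq:expansion}, the field $-\nabla\mathcal F$ points
strictly outward on the faces $\ell_j=\pm M$, and strictly inward on the faces
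$|y_j|=1$.

Suppose $\mathcal F$ has no critical point. A smooth field close to
$-\nabla\mathcal F$ has the same behavior on the faces and decreases $\mathcal F$ at
a uniform rate. Each of its orbits reaches $\{\ell\in\partial\mathcal Q\}$ in a finite
time, which depends continuously on the initial point. Fix the initial $\xi$ and $y$,
and send $\ell\in\mathcal Q$ to the $\ell$-component of the exit point. This is a
retraction of $\mathcal Q$ onto $\partial\mathcal Q$, which is impossible.

So $\mathcal F$ has a critical point. Let $u^{(n)}$ be the corresponding solution of
\eqref{eq:projected}. For $j<n$ we have $D_{jl}F=0$, and hence $c_{jl}=0$ by
\eqref{eq:DF}. Thus, for $|x-\xi|\leq\rho_n$,
\[
 -\Delta u^{(n)}=K(u^{(n)})^p,\qquad c\sqrt\tau\leq r^\gamma u^{(n)}\leq C .
\]
Since $\partial_{\ell_n}F=\sigma\tau$, \eqref{eq:flux} and Lemma~\ref{lem:pohozaev}
give $|P(\rho)-\sigma\tau|\leq C/\rho$ for $\rho\leq\rho_n$.

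Take $\xi$ in a fixed period cell and let $n\to\infty$. A subsequence converges in
$C^1_{\rm loc}$ to an entire solution which satisfies \eqref{eq:slow} and
$P(\rho)\to\sigma\tau$. By Lemma~\ref{lem:asymptotics}, it has type $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Solutions of different types are not translates of one another. By \eqref{eq:slow},
the associated metrics are comparable to $\jx^{-2}|dx|^2$, and so are complete. If
$K$ is a positive constant, every positive entire solution is a standard bubble
\cite{CGS}, and its metric is incomplete.
\end{proof}

\section{Generic non-degeneracy}

In this section $\tau$ is a fixed admissible number. We first describe the solutions
of type $\tau$ as the zeros of a Fredholm map. Let
\begin{align*}
 X&=\{\phi\in C^1(\R^N):\ \jx^{\gamma+1/4}(|\phi|+\jx|\nabla\phi|)\to0
      \text{ as }|x|\to\infty\},\\
 Y&=\{f\in L^\infty(\R^N):\ \jx^{\gamma+9/4}f\to0\text{ as }|x|\to\infty\},
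\end{align*}
with the corresponding supremum norms. The space $X$ is separable. Since
$\gamma\geq\frac12$, Lemma~\ref{lem:newton} and \eqref{eq:gradient} show that
$G:Y\to X$ is bounded. They also show that
\begin{equation}\label{eq:compact}
 \{Gf:\ |f|\leq\jx^{-\gamma-5/2}\}\ \text{ is relatively compact in }X,
\end{equation}
because these potentials are uniformly $O_1(|x|^{-\gamma-1/3})$ and are locally
bounded in $C^{1,1/2}$.

Put $u_b=\jx^{-\gamma}v_\tau(\log\jx+b)$, and let $\mathcal O\subset\R\times X$ be the
open set of pairs $(b,\phi)$ with $u=u_b+\phi>0$. For $[K]=1$ and
$(b,\phi)\in\mathcal O$, define
\[
 \mathcal G(K,b,\phi)=u-G(Ku^p).
\]
By \eqref{eq:corrector},
\[
 \mathcal G=\phi-\chi u_b^p-G\bigl(\Delta u_b+u_b^p+2\nabla\chi\cdot\nabla u_b^p
   +\chi\Delta u_b^p+K(u^p-u_b^p)\bigr).
\]
Here $\Delta u_b+u_b^p$ and all its $b$-derivatives are $O(\jx^{-\gamma-4})$. Hence
$\mathcal G$ is a smooth map into $X$, affine in $K\in C(\T)$. By
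Lemma~\ref{lem:asymptotics}(i), its zeros correspond exactly to the solutions of
type $\tau$.

We identify a tangent vector $(\beta,\phi')\in\R\times X$ with the function
$\varphi=\beta\partial_bu_b+\phi'$. At a zero of $\mathcal G$, the derivative in
$(b,\phi)$ is then
\[
 \mathcal A\varphi=\varphi-G(V\varphi),\qquad V=pKu^{p-1}.
\]

\begin{lemma}\label{lem:fredholm}
The operator $\mathcal A:\R\times X\to X$ is Fredholm of index zero. Its kernel is
the space of Jacobi fields, and
\begin{equation}\label{eq:range}
 \ran\mathcal A=\Bigl\{E\in X:\ \int\nabla\varphi\cdot\nabla E=0
 \text{ for every Jacobi field }\varphi\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
The statement about the kernel follows from Lemma~\ref{lem:asymptotics}(ii). We show
that $\mathcal A|_X$ has index $-1$. Let $V_0=p|x|^{-2}v_\tau(\log|x|+b)^{p-1}$ for
$|x|\geq1$ and $V_0=0$ for $|x|<1$. Put $\mathcal A_0=I-G(V_0\,\cdot)$ on $X$.

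The difference $\mathcal A|_X-\mathcal A_0$ is compact. Indeed,
$pu^{p-1}-V_0=O(\jx^{-5/2})$, so this part is covered by \eqref{eq:compact}. For the
remaining part, let $f=u^{p-1}\phi$ with $\|\phi\|_X\leq1$. Then
\[
 w:=G((K-1)f)=G\bigl(\nabla\chi\cdot\nabla f-\operatorname{div}(f\nabla\chi)\bigr)
 =O(\jx^{-\gamma-1/3}),
\]
while $\Delta w=O(\jx^{-\gamma-9/4})$. Taking $\delta=\frac12\jx^{23/24}$ in
\eqref{eq:gradient}, we get $w=O_1(|x|^{-\gamma-7/24})$, uniformly in $\phi$. Since
$\frac7{24}>\frac14$, compactness follows.

The operator $\mathcal A_0$ preserves the subspace $X_{\rm rad}$ of radial functions
and its complement $X_\perp$ of functions with zero spherical means. On $X_\perp$, the
operators $I-\varsigma G(V_0\,\cdot)$, $0\leq\varsigma\leq1$, are uniformly bounded
below. Otherwise there are $\phi_i\in X_\perp$ of norm one with
$\phi_i-\varsigma_iG(V_0\phi_i)\to0$. Then there are $|x_i|\geq1$ with
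$|x_i|^{\gamma+1/4}|\phi_i(x_i)|\geq c$. Pass to the cylinder, translate by
$\log|x_i|$, and multiply by $|x_i|^{1/4}$. The resulting functions are bounded by
$e^{-t/4}$, and a subsequence converges to a nonzero solution excluded by
Lemma~\ref{lem:modes}(i). By the method of continuity, $\mathcal A_0$ is invertible
on $X_\perp$.

On $X_{\rm rad}$, the equation $\mathcal A_0\phi=E$ says that $w=\phi-E\in X$ solves
$-\Delta w-V_0w=V_0E$. Integrating \eqref{eq:floquet} from $t=+\infty$, we find
exactly one solution in $\{|x|\geq1\}$ with the decay required in $X$. In the unit ball
$w$ must be constant. So $\phi$ is unique, and it exists if and only if the radial
derivative of the exterior solution vanishes at $|x|=1$. This is a continuous linear
condition on $E$. It is nontrivial, since any smooth radial $w$ with bounded support
is the exterior solution for some $E$. Thus $\mathcal A_0$ has index $-1$, and
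$\mathcal A$ has index zero.

Finally, let $\varphi$ be a Jacobi field, let $\psi$ be a tangent vector, and put
$w=G(V\psi)=\psi-\mathcal A\psi$. Green's formula gives
\[
 \int_{B_R}\nabla\varphi\cdot\nabla\mathcal A\psi
 =\int_{\partial B_R}(\psi\,\partial_r\varphi-\varphi\,\partial_rw).
\]
Modulo $X$, the functions $\varphi,\psi,w$ are multiples of $\partial_bu_b$, and the
last two are the same multiple. The right side therefore tends to zero. This proves
the inclusion $\subset$ in \eqref{eq:range}. Both sides have codimension
$\dim\ker\mathcal A$, so they are equal.
\end{proof}

We use the Sard--Smale theorem \cite{Smale} in the following form; compare
\cite[Chapter~5]{Henry}.

\begin{lemma}\label{lem:sard}
Let $\Theta$, $\mathcal E$, $\mathcal E'$ be separable Banach spaces, and let $\Psi$ be
a $C^1$ map from an open subset of $\Theta\times\mathcal E$ to $\mathcal E'$. Let
$\mathsf z$ be a zero at which $D_{\mathcal E}\Psi$ is Fredholm of index $i$, and let
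$d$ be the codimension of $\ran D\Psi(\mathsf z)$.
\begin{enumerate}
\item[(i)] If $i=d=0$, the zeros near $\mathsf z$ at which $D_{\mathcal E}\Psi$ is not
invertible project to a meager subset of $\Theta$.
\item[(ii)] If $i+d<0$, all the zeros near $\mathsf z$ project to a meager subset of
$\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ be a bounded projection onto the closed subspace $\ran D\Psi(\mathsf z)$. Near
$\mathsf z$, the set $\{\pi\Psi=0\}$ is a $C^1$ manifold containing the zeros of $\Psi$.
Its projection to $\Theta$ is a Fredholm map of index $i+d\leq0$, so its critical
values form a meager set. In case (i), the critical points are those where
$D_{\mathcal E}\Psi$ is not invertible. In case (ii), every point is critical.
\end{proof}

Let $K_0$, $\Omega$, $s$ be as in Theorem~\ref{thm:local}, with $[K_0]=1$. Let $\Theta$
be the closure of $C_c^\infty(\Omega)$ in $C^{s+2}(\T)$, and put
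$K_\theta=K_0-\Delta\theta$ for $\theta\in\Theta$.

\begin{proposition}\label{prop:generic}
For all $\theta$ outside a meager subset of $\Theta$, every solution of type $\tau$
with coefficient $K_\theta$ is non-degenerate.
\end{proposition}

\begin{proof}
Regard $\mathcal G$ as a map on $\Theta\times\mathcal O$. Since all the spaces are
separable, it is enough to prove meagerness locally. Put $p_j=p+j(p-1)$. For
$u=u_b+\phi$ and a tangent vector $\varphi$, define
\[
 J_j(\eta)=\int_{\R^N}\nabla\eta\cdot\nabla(u^{p_j}\varphi)\quad(j\geq0,\ \eta\in\Theta),
 \qquad
 \Pi_j=\sum_{a\in\Lambda}(u^{p_j}\varphi)(\cdot+a)\quad(j\geq1).
\]
We have $u^{p_j}\varphi=O_1(|x|^{-N-2j})$. Hence $\nabla(u^{p_j}\varphi)\in L^1(\R^N)$
depends smoothly on $(u,\varphi)$. For $j\geq1$ we also have $\Pi_j\in C^1(\T)$ and
$J_j(\eta)=\int_\T\nabla\eta\cdot\nabla\Pi_j$.

\emph{Step 1.} By Lemma~\ref{lem:sard}(i), the degenerate zeros at which the total
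derivative $D\mathcal G$ is onto project to a meager set. Consider a zero at which it
is not onto. We have $D_\theta\mathcal G[\eta]=G(u^p\Delta\eta)$. For a Jacobi field
$\varphi$, integration by parts on large balls gives
\[
 \int\nabla\varphi\cdot\nabla G(u^p\Delta\eta)=-J_0(\eta).
\]
By \eqref{eq:range}, there is a Jacobi field $\varphi\neq0$ with $J_0\equiv0$ on
$\Theta$.

\emph{Step 2.} We claim that for this $\varphi$ there is $j\geq0$ such that
\begin{equation}\label{eq:stratum}
 J_j\equiv0\ \text{ on }\Theta,\qquad\Pi_{j+1}\not\equiv0\ \text{ on }\Omega .
\end{equation}
If not, induction gives $\Pi_j=0$ on $\Omega$ for all $j\geq1$. Let $x\in\R^N$ lie over
$\Omega$, and consider the finite signed measure
\[
 \sum_{a\in\Lambda}(u^{p_1}\varphi)(x+a)\,\delta_{u^{p-1}(x+a)}
\]
on a bounded interval. All its moments vanish, so it is zero. Hence $\varphi(x)=0$
provided that $u(x+a)\neq u(x)$ for all $a\in\Lambda\setminus\{0\}$.

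For such $a$, the function $u(\cdot+a)-u$ solves a linear equation with bounded
potential. It is not identically zero, because $u$ decays. By unique continuation
\cite{Aronszajn}, its zero set is nowhere dense. Baire's theorem now shows that
$\varphi$ vanishes over $\Omega$. Unique continuation gives $\varphi=0$, a
contradiction.

\emph{Step 3.} Consider the smooth map
\[
 \mathcal H(\theta,u,\varphi)=(\mathcal G,\mathcal A\varphi),\qquad
 \mathcal H:\Theta\times\mathcal O\times(\R\times X)\to X^2 .
\]
Fix $j$ and a zero $\mathsf z$ of $\mathcal H$ satisfying \eqref{eq:stratum}. It remains
to show that the nearby zeros with $J_j\equiv0$ project to a meager set. At
$\mathsf z$, the derivative of $\mathcal H$ in $(u,\varphi)$ is block triangular, with
both diagonal blocks equal to $\mathcal A$. It is thus Fredholm of index zero. In
particular, $\ran D\mathcal H(\mathsf z)$ is closed and has a finite codimension $d_0$.

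Let $\mathcal T=\ker D\mathcal H(\mathsf z)$. Let $\mathcal B(\dot{\mathsf z},\eta)$ be
the derivative of $J_j(\eta)$ at $\mathsf z$ in the direction $\dot{\mathsf z}$, so that
$|\mathcal B(\dot{\mathsf z},\eta)|\leq C\|\dot{\mathsf z}\|\,\|\eta\|_{C^1}$. We claim
that $\mathcal B$ has infinite rank on $\mathcal T\times\Theta$.

Take a nonzero smooth $\zeta$ supported in a small ball of $\Omega$ on which
$\Pi_{j+1}$ has a strict sign, and put $\eta_k=k^{-1}\zeta\cos(kx_1)$. These functions
are bounded in $C^1$, tend to zero uniformly, and $\nabla\eta_k\to0$ weakly-$*$.
Consider the variations
\[
 \mathsf y_k=\bigl(\eta_k,\ \eta_ku^p,\ p\eta_ku^{p-1}\varphi\bigr),
\]
whose last two entries lie in $X$. We use the identity
$\eta f+G(f\Delta\eta)=-G(2\nabla\eta\cdot\nabla f+\eta\Delta f)$ with $f=u^p$ and with
$f=pu^{p-1}\varphi$. It shows that each component of
$D\mathcal H(\mathsf z)\mathsf y_k$ has the form $G(g_1\cdot\nabla\eta_k+g_0\eta_k)$,
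with fixed functions $g_0,g_1=O(\jx^{-\gamma-3})$. These potentials tend to zero
pointwise, and hence in $X$ by \eqref{eq:compact}.

Since $D\mathcal H(\mathsf z)$ has closed range, there are
$\dot{\mathsf z}_k\in\mathcal T$ with $\|\dot{\mathsf z}_k-\mathsf y_k\|\to0$. For them,
\[
 \mathcal B(\dot{\mathsf z}_k,\eta)
 =(p_j+p)\int_\T\nabla\eta\cdot\nabla(\eta_k\Pi_{j+1})+o(1)\|\eta\|_{C^1}.
\]
This tends to zero for each fixed $\eta$, whereas
\[
 \mathcal B(\dot{\mathsf z}_k,\eta_k)\to\frac{p_j+p}2\int_\T\zeta^2\,\Pi_{j+1}\neq0 .
\]
In a finite-dimensional space of $C^1$-bounded functionals, pointwise convergence
implies convergence in norm. The claim follows.

We can therefore choose $m>d_0$ and $\eta^1,\dots,\eta^m\in\Theta$ such that the
functionals $\mathcal B(\cdot,\eta^i)$ are linearly independent on $\mathcal T$. Apply
Lemma~\ref{lem:sard} to
\[
 \Psi=\bigl(\mathcal H,J_j(\eta^1),\dots,J_j(\eta^m)\bigr).
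\]
Here $i=-m$. The range of $D\Psi(\mathsf z)$ contains $\{0\}\times\R^m$, so $d=d_0$.
Thus $i+d<0$, and part (ii) of the lemma finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}

It remains to pass from one solution with a Fowler end to solutions of finite
energy.

\begin{proposition}\label{prop:gluing}
Suppose that $K$ has a non-degenerate solution $u$ of an admissible type $\tau$. Then
\eqref{eq:main} has solutions $u_k$ which are non-degenerate in $D^{1,2}$ and satisfy
$\|\nabla u_k\|_{L^2}\to\infty$.
\end{proposition}

We begin with an approximate solution; the letters $W$ and $F$ are used here with new
meanings. Let $\sv=v_\tau(\cdot+b)$ be as in \eqref{eq:type}, and let $t_k\to\infty$ be
maximum points of $\sv$. Choose $a=a_k\in\Lambda$ such that $D=|a|$ satisfies
$|D-e^{t_k}|\leq C$. The constants below are independent of $k$, which is large. Put
\[
 S=2\log D,\quad t=\log\frac{D|x|}{|x-a|},\quad
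 \varpi=\frac D{|x||x-a|},\quad\varrho=1+\min\{|x|,|x-a|\}.
\]
Write the image of $x$ under inversion in $\partial B_D(a)$ as $e^t\omega$. This
identifies $(\R^N\cup\{\infty\})\setminus\{0,a\}$, with the metric $\varpi^2|dx|^2$,
with the cylinder $\R\times\Sph^{N-1}$. Therefore
\begin{equation}\label{eq:conformal}
 -\Delta(\varpi^\gamma w)=\varpi^{\gamma+2}\sL w .
\end{equation}
In particular, $F=\varpi^\gamma\sv(t)$ solves $-\Delta F=F^p$ away from $0$ and $a$, and
decays like $|x|^{2-N}$. Where $\varrho\geq\frac32$, we have
$|\nabla F|\leq CF/\varrho$ and $F^{p-1}\leq C/\varrho^2$. By \eqref{eq:corrector}, the
function $\tilde F=F+\chi F^p$ thus satisfies
\begin{equation}\label{eq:outer}
 |\Delta\tilde F+K\tilde F^p|\leq CF^p/\varrho\quad\text{for large }\varrho .
\end{equation}

For $\frac12\leq|x|\leq2\sqrt D$, both $t-\log|x|$ and $|x|\varpi-1$ are $O(|x|/D)$, with
gradients $O(1/D)$. So \eqref{eq:type} gives
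\begin{equation}\label{eq:match}
 |u-F|+\varrho|\nabla(u-F)|\leq C\varrho^{-1/2}F
\end{equation}
in this region. The same estimate holds for $u(\cdot-a)$ when
$\frac12\leq|x-a|\leq2\sqrt D$. Indeed, exchanging the roles of $0$ and $a$ replaces $t$
by $S-t$, and $\sv(t)=\sv(2t_k-t)$ with $2t_k=S+O(1/D)$.

Let $\zeta$ be a cut-off function equal to $1$ on $B_1$ and supported in $B_2$. Put
$\zeta_0=\zeta(x/\sqrt D)$, $\zeta_a=\zeta_0(\cdot-a)$ and
\[
 W=\zeta_0u+\zeta_au(\cdot-a)+(1-\zeta_0-\zeta_a)\tilde F .
\]
Then $W>0$ and $W\in D^{1,2}$. Since $a\in\Lambda$, the translate $u(\cdot-a)$ is also a
solution. Hence \eqref{eq:outer} and \eqref{eq:match} give
\begin{equation}\label{eq:error}
 |\Delta W+KW^p|\leq CD^{-1/4}W^p\quad\text{in }\R^N .
\end{equation}
This error is exponentially small in $S$. The next lemma shows that the inverse of
$L=-\Delta-pKW^{p-1}$ grows at most polynomially in $S$.

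\begin{lemma}\label{lem:inverse}
For large $k$ and $f/W^p\in L^\infty$, the equation $L\phi=f$ has a unique solution in
$D^{1,2}$, and $\|\phi/W\|_\infty\leq S^3\|f/W^p\|_\infty$.
\end{lemma}

\begin{proof}
Since $W^{p-1}\in L^{N/2}$, the operator $L$ is Fredholm of index zero from $D^{1,2}$
to its dual. Local regularity, applied to $\phi$ and to its Kelvin transform, shows
that any solution has $\phi/W\in L^\infty$. It is therefore enough to prove the
estimate.

Suppose that, along a subsequence, $\|\phi/W\|_\infty=1$ and $|L\phi|\leq S^{-3}W^p$.
By \eqref{eq:gradient}, $\varrho|\nabla\phi|+\varrho^2|\Delta\phi|\leq CW$. Any local
limit of $\phi$ or of $\phi(\cdot+a)$ is a Jacobi field of $u$. Hence
\begin{equation}\label{eq:feet}
 |\phi|+|\nabla\phi|+|\Delta\phi|\to0\quad\text{uniformly on }\{\varrho\leq R\}
 \text{ for each }R .
\end{equation}

Consider the finite cylinder $\Sigma=\{0\leq t\leq S\}$, and put
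$d(t)=\min\{t,S-t\}$. It contains $\{\varrho\geq3\}$ and is contained in
$\{\varrho\geq\frac32\}$. On $\Sigma$ we have $e^d\leq2\varrho$ and
$W=(1+O(\varrho^{-1/2}))F$, and $\varrho$ is bounded where $d$ is bounded. Put
$g=pF^{p-1}\phi$ and $w=\varpi^{-\gamma}(\phi-\chi g)$. By \eqref{eq:corrector} and
\eqref{eq:conformal}, $\sL w-p\sv^{p-1}w=\mathsf f$, where
\[
 \varpi^{\gamma+2}\mathsf f=L\phi+pK(W^{p-1}-F^{p-1})\phi+pF^{p-1}\chi g
 +2\nabla\chi\cdot\nabla g+\chi\Delta g .
\]
It follows that $|w|\leq C$ and $|\mathsf f|\leq C(S^{-3}+e^{-d/2})$. In particular, the
equation holds across the point $x=\infty$. By \eqref{eq:feet}, $\mathsf f\to0$
uniformly where $d$ is bounded. Therefore
\begin{equation}\label{eq:forcing}
 \sup_\Sigma|\mathsf f|
 +\int_0^S(1+d(t))\sup_\omega|\mathsf f(t,\omega)|\,dt\to0 .
\end{equation}

We apply \eqref{eq:floquet} to $\bar w$. By \eqref{eq:feet}, the values of $A$ and $B$
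at $t=0$ and $t=S$ tend to zero. So \eqref{eq:forcing} gives $B\to0$ uniformly. The
function $A_1=A-\int_0^tf_1$ satisfies $A_1''=\mu f_2$. The Dirichlet Green function of
$[0,S]$ with pole $t'$ is at most $d(t')$, and hence
\[
 \sup|A_1|\leq|A_1(0)|+|A_1(S)|+|\mu|\int_0^Sd(t)\,|f_2|\,dt\to0 .
\]
Thus $\bar w\to0$ uniformly.

If $|w-\bar w|\geq c>0$ at some points, then $d\to\infty$ at these points by
\eqref{eq:feet}. After a translation in $t$ we obtain a nonzero bounded limit, which is
excluded by Lemma~\ref{lem:modes}(i). So $w\to0$ uniformly on $\Sigma$. Since
$|p\chi F^{p-1}|\leq\frac12$ for large $\varrho$, this and \eqref{eq:feet} give
$\|\phi/W\|_\infty\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gluing}]
The function $u_k=W+\phi$ is a solution if
\[
 \phi=L^{-1}\Bigl(\Delta W+KW^p+K\bigl((W+\phi)^p-W^p-pW^{p-1}\phi\bigr)\Bigr).
\]
Consider the ball $\|\phi/W\|_\infty\leq D^{-1/8}$. By \eqref{eq:error} and
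Lemma~\ref{lem:inverse}, on this ball the right side has norm at most $CS^3D^{-1/4}$
and Lipschitz constant at most $CS^3D^{-1/8}$. Since $S=2\log D$, it has a fixed point
for large $k$. Then $u_k\in D^{1,2}$ and $u_k\geq W/2>0$.

The linearized operator at $u_k$ differs from $L$ by a potential bounded by
$CD^{-1/8}W^{p-1}$. By Lemma~\ref{lem:inverse}, its kernel is trivial. Finally,
\[
 \int u_k^{2^*}\geq c\int_\Sigma\varpi^N\,dx=c\,\sigma S\to\infty ,
\]
and Sobolev's inequality gives $\|\nabla u_k\|_{L^2}\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:local} and~\ref{thm:main}]
The map $K\mapsto K/[K]$ is continuous, so it suffices to treat functions of mean one.
Let $\mathcal K$ be the set of such $K\in C(\T)$ that have a non-degenerate solution
of some admissible type. By Lemma~\ref{lem:fredholm} and the implicit function
theorem applied to $\mathcal G$, the set $\mathcal K$ is open in the uniform norm.

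Choose admissible numbers $\tau_i\to0$, and apply Proposition~\ref{prop:generic} to each
of them. The set of $\theta$ for which $K_\theta$ is constant is nowhere dense in
$\Theta$. By Baire's theorem, there is $\theta\in\Theta$ with
$\|\Delta\theta\|_{C^s}<\epsilon$ such that $K_\theta$ is not constant and all its
solutions of the types $\tau_i$ are non-degenerate. By
Proposition~\ref{prop:existence}, such solutions exist for large $i$. Hence
$K_\theta\in\mathcal K$.

Since $\mathcal K$ is open, we may take $\theta\in C_c^\infty(\Omega)$. Put
$h=-\Delta\theta$. Proposition~\ref{prop:gluing} applies to every $K$ near $K_0+h$,
which proves Theorem~\ref{thm:local}. It also follows that
$\{K\in C^s(\T):[K]>0,\ K/[K]\in\mathcal K\}$ is an open and dense set as required in
Theorem~\ref{thm:main}.
\end{proof}

Finally we justify Remark~\ref{rem:asymptotic}. Let $\tilde K$ be continuous with
$\tilde K-K\to0$ at infinity, and fix $k$. For $a\in\Lambda$, consider the map
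$u\mapsto u-G(\tilde K(\cdot+a)u_+^p)$ on $D^{1,2}$. These maps have equicontinuous
derivatives near $u_k$. As $|a|\to\infty$, their values at $u_k$ tend to zero and their
derivatives at $u_k$ converge in norm to an isomorphism, by dominated convergence.
They therefore have zeros converging to $u_k$. These zeros are positive by the maximum
principle, and their translates by $a$ solve \eqref{eq:main} with coefficient
$\tilde K$.

\begin{thebibliography}{99}

\bibitem{Aronszajn} N. Aronszajn, A unique continuation theorem for solutions of
elliptic partial differential equations or inequalities of second order,
\emph{J. Math. Pures Appl.} 36 (1957), 235--249.

\bibitem{BLP} A. Bensoussan, J.-L. Lions and G. Papanicolaou, \emph{Asymptotic
Analysis for Periodic Structures}, North-Holland, 1978.

\bibitem{BE} G. Bianchi and H. Egnell, A note on the Sobolev inequality,
\emph{J. Funct. Anal.} 100 (1991), 18--24.

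\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, Asymptotic symmetry and local
behavior of semilinear elliptic equations with critical Sobolev growth,
\emph{Comm. Pure Appl. Math.} 42 (1989), 271--297.

\bibitem{CM} H. Chen and L. Ma, Complete conformal metrics of constant positive scalar
curvature with prescribed isolated singularities, arXiv:2610.31058.

\bibitem{DN} W.-Y. Ding and W.-M. Ni, On the elliptic equation
$\Delta u+Ku^{(n+2)/(n-2)}=0$ and related topics, \emph{Duke Math. J.} 52 (1985),
485--506.

\bibitem{Henry} D. Henry, \emph{Perturbation of the Boundary in Boundary-Value Problems
of Partial Differential Equations}, London Math. Soc. Lecture Note Ser. 318,
Cambridge University Press, 2005.

\bibitem{JP} W. Ji and Y. Pu, Finitely many solutions for the prescribed scalar
curvature problem at the critical flatness order, arXiv:2610.32707.

\bibitem{KMPS} N. Korevaar, R. Mazzeo, F. Pacard and R. Schoen, Refined asymptotics for
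constant scalar curvature metrics with isolated singularities, \emph{Invent. Math.}
135 (1999), 233--272.

\bibitem{Li93a} Y.Y. Li, On $-\Delta u=K(x)u^5$ in $\R^3$, \emph{Comm. Pure Appl.
Math.} 46 (1993), 303--340.

\bibitem{Li93b} Y.Y. Li, Prescribing scalar curvature on $S^3$, $S^4$ and related
problems, \emph{J. Funct. Anal.} 118 (1993), 43--118.

\bibitem{Li95} Y.Y. Li, Prescribing scalar curvature on $S^n$ and related problems,
Part I, \emph{J. Differential Equations} 120 (1995), 319--410.

\bibitem{LWX} Y.Y. Li, J. Wei and H. Xu, Multi-bump solutions of
$-\Delta u=K(x)u^{\frac{n+2}{n-2}}$ on lattices in $\R^n$, \emph{J. Reine Angew. Math.}
743 (2018), 163--211.

\bibitem{MPU} R. Mazzeo, D. Pollack and K. Uhlenbeck, Moduli spaces of singular Yamabe
metrics, \emph{J. Amer. Math. Soc.} 9 (1996), 303--344.

\bibitem{Ni} W.-M. Ni, On the elliptic equation $\Delta u+K(x)u^{(n+2)/(n-2)}=0$, its
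generalizations, and applications in geometry, \emph{Indiana Univ. Math. J.} 31
(1982), 493--529.

\bibitem{PWW} S. Peng, C. Wang and S. Wei, Constructing solutions for the prescribed
scalar curvature problem via local Pohozaev identities, \emph{J. Differential
Equations} 267 (2019), 2503--2530.

\bibitem{Ratzkin} J. Ratzkin, An end to end gluing construction for metrics of constant
positive scalar curvature, \emph{Indiana Univ. Math. J.} 52 (2003), 703--726.

\bibitem{Schoen} R. Schoen, The existence of weak solutions with prescribed singular
behavior for a conformally invariant scalar equation, \emph{Comm. Pure Appl. Math.}
41 (1988), 317--392.

\bibitem{Smale} S. Smale, An infinite dimensional version of Sard's theorem,
\emph{Amer. J. Math.} 87 (1965), 861--866.

\bibitem{WY} J. Wei and S. Yan, Infinitely many solutions for the prescribed scalar
curvature problem on $\Sph^N$, \emph{J. Funct. Anal.} 258 (2010), 3048--3081.

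\end{thebibliography}
\end{document}
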